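\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}

\title{Fixed subgroups of automorphisms of 3-manifold groups\\ and of hyperbolic $n$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For orientable 3-manifolds with empty or toroidal boundary, we decide which automorphisms of the fundamental group have finitely generated fixed subgroup. We show that the largest rank of such a subgroup, in a group of rank $r$, has order $r$ when there are no Seifert pieces, $r^2$ for closed manifolds, and $r^3$ in general. For closed hyperbolic $n$-manifolds with $n\ge4$, we show that no bound in terms of $r$ exists.
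\end{abstract}

\section{Introduction}

Write $\Fix(\phi)$ for the subgroup fixed by an automorphism $\phi$ of a group $G$, and $\rk(G)$ for the least number of generators of $G$. The Scott conjecture was settled by Bestvina and Handel \cite{BH}, and its analogue for surfaces by Jiang, Wang and Zhang \cite{JWZ}.

\begin{thm}
If $G$ is the fundamental group of a finite graph or a compact surface, then $\rk\Fix(\phi)\le\rk(G)$.
\end{thm}

Lin and Wang \cite{LW} took the first step in dimension three.

\begin{thm}\label{LW}
If $G$ is the fundamental group of an orientable hyperbolic 3-manifold of finite volume, then $\rk\Fix(\phi)<2\rk(G)$, and the factor $2$ is optimal.
\end{thm}

Two questions arise. What happens for other 3-manifolds, and what happens for hyperbolic manifolds of higher dimension? Zhang \cite{Zh} obtained the same inequality for orientation-reversing homeomorphisms of Seifert manifolds with hyperbolic base, and Lei and Zhang \cite{LZ} gave bounds for free products. In this paper we answer both questions, the first up to a constant factor.

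By a \emph{3-manifold} we mean a compact connected orientable one with empty or toroidal boundary. Its \emph{Seifert pieces} are those pieces of the geometric decompositions of its prime summands which fiber over hyperbolic 2-orbifolds. For a class of manifolds, let $s(r)$ be the supremum of $\rk\Fix(\phi)$ over all manifolds $M$ in the class with $\rk\pi_1(M)\le r$, and all automorphisms $\phi$ of $\pi_1(M)$ with $\Fix(\phi)$ finitely generated.

\begin{thm}\label{main}
For large $r$ the function $s(r)$ is as follows, where $\asymp$ means equality up to a bounded factor.
\begin{itemize}
\item[(1)] For 3-manifolds without Seifert pieces, $s(r)\asymp r$.
\item[(2)] For closed 3-manifolds, $s(r)\asymp r^2$.
\item[(3)] For all 3-manifolds, $s(r)\asymp r^3$.
\item[(4)] For closed hyperbolic $n$-manifolds with any fixed $n\ge4$, $s(r)=\infty$.
\end{itemize}
\end{thm}

Theorem \ref{main} follows from the next three theorems.

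\begin{thm}\label{high}
For every $n\ge4$ there are a closed orientable hyperbolic $n$-manifold $M$, an automorphism $\phi$ of $G=\pi_1(M)$ induced by a reflection, and an epimorphism $\chi:G\to\Z$ with $\chi\circ\phi=\chi$, such that:
\begin{itemize}
\item[(1)] $K=\ker\chi$ is finitely generated, but $\Fix(\phi|_K)$ is not;
\item[(2)] the groups $G_j=\chi^{-1}(j\Z)$ have rank at most $\rk(K)+1$, while the first Betti number of $\Fix(\phi|_{G_j})$ is at least $cj$ for some $c>0$.
\end{itemize}
\end{thm}

So even the finite generation of fixed subgroups fails for finitely generated Kleinian groups in every dimension $n\ge4$.

A \emph{Seifert subgroup} of a 3-manifold group is a conjugate $P$ of the group of a Seifert piece. Let $\langle t\rangle$ be its fiber subgroup. We say that $\phi$ \emph{shears} $P$ if the following hold:
\begin{itemize}
\item $\phi(P)=P$ and $\phi(t)=t$;
\item the subgroup of $P/\langle t\rangle$ fixed by $\phi$ is not virtually cyclic;
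\item on the preimage of that subgroup, $g\mapsto g^{-1}\phi(g)\in\langle t\rangle$ takes infinitely many values.
\end{itemize}
The model is the twist $(g,t^i)\mapsto(g,t^{i+h(g)})$ of $\pi_1(\Sigma)\times\Z$ given by a nonzero class $h\in H^1(\Sigma;\Z)$.

\begin{thm}\label{upper}
Let $M$ be a 3-manifold, $r=\rk\pi_1(M)$, and $\phi$ any automorphism of $\pi_1(M)$.
\begin{itemize}
\item[(1)] $\Fix(\phi)$ is finitely generated if and only if $\phi$ shears no Seifert subgroup.
\item[(2)] In that case $\rk\Fix(\phi)\le Cr^d$, where $C$ is an absolute constant. One can take $d=1$ if $M$ has no Seifert piece, $d=2$ if $M$ is closed, and $d=3$ in general.
\end{itemize}
\end{thm}

\begin{thm}\label{lower}
For each $m\ge3$ there are graph manifolds $M$ and automorphisms $\phi$ of $\pi_1(M)$, with $\Fix(\phi)$ finitely generated, of each of the following kinds:
\begin{itemize}
\item[(1)] $M$ is closed, $\rk\pi_1(M)\le3m$ and $\rk\Fix(\phi)\ge m^2-Cm$;
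\item[(2)] $M$ has boundary, $\rk\pi_1(M)=2m+2$ and $\rk\Fix(\phi)\ge m^3-Cm^2$.
\end{itemize}
\end{thm}

The manifold in Theorem \ref{high} is a double, like the examples of \cite{LW}. The new point is to find a manifold with geodesic boundary whose group maps onto $\Z$ with finitely generated kernel, while keeping control of the map on the boundary. Kielak's fibering theorem \cite{Ki} alone gives no such control. We use congruences to fill the interior with a connected net of closed hypersurfaces that miss the boundary. We then apply Kielak's method to a quotient in which these hypersurfaces survive and the boundary dies. The idea of assembling finitely generated normal subgroups from fibered submanifolds goes back to Kapovich--Potyagailo \cite{KP} and Bowditch--Mess \cite{BM}.

For Theorem \ref{upper} we let $\Fix(\phi)$ act on the subtree of the JSJ tree fixed by $\phi$. Invariant trees are a familiar tool for fixed subgroups; see \cite[Section 8]{GL} and \cite{JL}. The main task here is to count how often one torus of $M$ can occur in the quotient graph.

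Sections 2, 3 and 4 contain the proofs of Theorems \ref{high}, \ref{upper} and \ref{lower}. The letter $C$ denotes absolute constants, which we do not optimize. Non-orientable 3-manifolds and boundary of higher genus are not treated. Our reference for 3-manifolds is \cite{AFW}, and for $L^2$-Betti numbers it is \cite{Lu}.

\section{Proof of Theorem \ref{high}}

Fix $n\ge4$. Let $k=\Q(\sqrt2)$, $\cO=\Z[\sqrt2]$ and
$$q=x_1^2+\dots+x_n^2-\sqrt2\,x_0^2,$$
with bilinear form $\langle\,,\rangle$. The Galois conjugate of $q$ is positive definite, so $q$ has no nontrivial zero over $k$. We take one sheet of $q=-1$ as $\HH^n$. The isometries of $\HH^n$ preserving $\cO^{n+1}$ form a cocompact lattice $\Lambda$. A vector $v$ with $q(v)>0$ defines a hyperplane $H_v$. Two hyperplanes \emph{cross} if they meet and are distinct.

For a positive integer $d$ put
$$\cV=\{v\in d^{-1}\cO^{n+1}: q(v)=1\}.$$
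The vectors $v\in\cV$ for which $H_v$ meets a given compact set are bounded in both real embeddings of $k$. So the hyperplanes $H_v$ form a locally finite $\Lambda$-invariant family.

\begin{lem}\label{rich}
One can choose $d$ so that, for every geodesic segment of length one, $\cV$ contains a basis of $k^{n+1}$ whose hyperplanes all cross the segment at angles greater than $\pi/4$.
\end{lem}

\begin{proof}
By stereographic projection, the $k$-points of the quadric $q=1$ are dense in its real points. So every segment has such a basis among the $k$-points, and the same basis works for nearby segments. The space of segments is compact modulo $\Lambda$, so finitely many $\Lambda$-orbits of bases suffice. Let $d$ be a common denominator.
\end{proof}

Fix such a $d$. Let $I$ be the set of numbers $\langle v,w\rangle$ with $v,w\in\cV$ and $H_v\cap H_w\ne\emptyset$. They lie in $d^{-2}\cO$ and have absolute value at most one in both embeddings. So $I$ is finite, and $I=-I$. Define
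$$\cS=\{s\in k^{n+1}: q(s)=1,\ \langle v,s\rangle\in I\text{ for all }v\in\cV\text{ with }H_v\cap H_s\neq\emptyset\}.$$
This set is $\Lambda$-invariant and contains $\cV$.

The family $\{H_s:s\in\cS\}$ is also locally finite. Indeed, suppose $H_s$ meets a given compact set, and apply Lemma \ref{rich} to a segment of $H_s$ starting in that set. There are finitely many possibilities for the basis and for its inner products with $s$, and these determine $s$. Consequently $\cS$ consists of finitely many $\Lambda$-orbits and has bounded denominators. Local finiteness also shows that each $H_s$, and each intersection of two of them, has a cocompact stabilizer in $\Lambda$.

\begin{lem}\label{limit}
Let $\mathbb K\supset k$ be a field, and let $a\in\mathbb K^{n+1}$ satisfy $q(a)=1$. For $v\in\cV$, call $H_v$ \emph{$a$-free} if $\langle v,a\rangle\notin I$. Join two $a$-free hyperplanes by an edge if they cross.
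\begin{itemize}
\item[(1)] If $a\notin\cS$, the resulting graph is nonempty and connected.
\item[(2)] If $a\in\cS$, it has exactly two components, one on each side of $H_a$.
\end{itemize}
\end{lem}

\begin{proof}
If $a\in k^{n+1}$, put $u=a$. Otherwise $\{v\in k^{n+1}:\langle v,a\rangle\in k\}$ is a proper subspace, and we let $u\in k^{n+1}$ be a nonzero vector orthogonal to it. In both cases $H_v$ is $a$-free whenever $|\langle v,u\rangle|>1$. Let $Z\subset\partial\HH^n$ be the set of null lines orthogonal to $u$. It is empty if $q(u)<0$, and equals $\partial H_u$ if $q(u)>0$.

Let $\xi\in\partial\HH^n\setminus Z$. Apply Lemma \ref{rich} to segments far out on a ray ending at $\xi$. We obtain arbitrarily small round balls containing $\xi$ and bounded by spheres $\partial H_v$ with $v\in\cV$. As the balls shrink, $v$ tends to infinity and the line $\R v$ tends to $\xi$. Thus $|\langle v,u\rangle|\to\infty$, and these hyperplanes are eventually $a$-free.

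Suppose the boundary spheres of two $a$-free hyperplanes meet the same component of $\partial\HH^n\setminus Z$. Join the spheres by a path in that component. Cover the path by a minimal finite family of balls as above, each too small to contain either sphere. Overlapping balls of this family have crossing boundaries, and the balls containing the endpoints have boundaries crossing the two given spheres. So the two hyperplanes lie in one component of the graph.

If $a\in\cS$, no $a$-free hyperplane meets $H_a$, and (2) follows. If $Z$ is empty, (1) follows. In the remaining case it suffices to find one $a$-free hyperplane crossing $H_u$. For $a\in k^{n+1}\setminus\cS$ it exists by the definition of $\cS$. For $a\notin k^{n+1}$, Lemma \ref{rich} gives $v\in\cV$ such that $H_v$ crosses $H_u$ and $\langle v,u\rangle\ne0$. Then $\langle v,a\rangle\notin k$, so $H_v$ is $a$-free.
\end{proof}

\begin{pro}\label{net}
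There is a torsion-free quasiconvex subgroup $G<\Lambda$, preserving a convex domain $\bar D\subset\HH^n$, with the following properties.
\begin{itemize}
\item[(1)] $N=\bar D/G$ is a compact orientable hyperbolic manifold with nonempty totally geodesic boundary.
\item[(2)] The interior of $\bar D$ contains a nonempty $G$-invariant family of hyperplanes whose crossing graph $X$ is connected and has finite quotient by $G$.
\item[(3)] The vertex stabilizers of $X$ are groups of closed hyperbolic $(n-1)$-manifolds, and the edge stabilizers are infinite.
\end{itemize}
\end{pro}

\begin{proof}
Let $\fp$ be a prime of $\cO$ of large norm, and let $a\in(\cO/\fp)^{n+1}$ satisfy $q(a)=1$. Call $H_s$ a \emph{wall} if $s\in\cS$ and $s\equiv\pm a\pmod\fp$. Call $H_v$ \emph{free} if $v\in\cV$ and $\langle v,a\rangle$ is not congruent to an element of $I$.

By the definition of $\cS$, free hyperplanes miss all walls. There are only finitely many $\Lambda$-orbits of crossing pairs $(H_s,H_{s'})$, so for large $\fp$ distinct walls are disjoint. Call the components of the complement of the walls \emph{chambers}.

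We claim that there is $R$ such that the following hold for all large $\fp$, all $a$, all chambers $D$ and all $x\in D$.
\begin{itemize}
\item[(i)] Some free hyperplane in $D$ meets the ball $B(x,R)$.
\item[(ii)] Any two free hyperplanes in $D$ that meet $B(x,R+1)$ are joined by a chain of free hyperplanes in which consecutive members cross.
\end{itemize}
Consider any sequence $(\fp_j,a_j,D_j,x_j)$ in which the norms of the $\fp_j$ tend to infinity. Using $\Lambda$, we may keep the $x_j$ in a compact set. Fix a nonprincipal ultrafilter. The ultraproduct $\mathbb K$ of the fields $\cO/\fp_j$ contains $k$, and the $a_j$ define $a\in\mathbb K^{n+1}$ with $q(a)=1$. A given $H_v$ is free for almost all $j$ exactly when it is $a$-free. A given $H_s$ is a wall for almost all $j$ exactly when $s=\pm a$. Hence, for almost all $j$, a given compact set meets no wall other than possibly $H_a$. If $a\in\cS$, then $D_j$ lies on one fixed side of $H_a$ for almost all $j$.

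By Lemma \ref{limit}, some fixed hyperplane is therefore free and contained in $D_j$ for almost all $j$. This excludes a sequence violating (i) with radii tending to infinity, so (i) holds for some $R$. Now take a sequence violating (ii) for this $R$. By local finiteness, the two offending hyperplanes are the same for almost all $j$. They are $a$-free, and lie on the same side of $H_a$ if $a\in\cS$. Lemma \ref{limit} joins them by a finite chain, and this chain is free for almost all $j$. This contradiction proves the claim.

Fix a large $\fp$, and let $a$ be the reduction of an element of $\cV$, so that walls exist. The principal congruence subgroup $\Gamma<\Lambda$ of level $\fp$ is torsion-free, preserves orientation, and preserves the walls and the free hyperplanes. Let $D$ be a chamber and $G$ its stabilizer in $\Gamma$. Then (1) holds.

Let $X$ be the crossing graph of the free hyperplanes in $D$. It is connected, as one sees by applying (i) and (ii) along geodesics in $D$. There are finitely many $\Gamma$-orbits of free hyperplanes and of crossing pairs. An element of $\Gamma$ taking one vertex of $X$ to another lies in $G$. This gives (2), and (3) follows from the cocompactness of stabilizers noted above.
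\end{proof}

We need two results from the literature. A torsion-free quasiconvex subgroup of $\Lambda$ is the fundamental group of a finite virtually special cube complex \cite{BHW,Ag2}. In particular it is virtually RFRS \cite{Ag1}. Recall that a group $\Pi$ is RFRS if it has a chain of finite index normal subgroups $\Pi=\Pi_0>\Pi_1>\cdots$ with trivial intersection, such that $\Pi_{i+1}$ contains the kernel of $\Pi_i\to H_1(\Pi_i;\Q)$. This property passes to subgroups and finite products. Quasiconvex subgroups are convex in the cubical sense, so Shepherd's \cite[Lemma 7.2]{Sh} gives the following.

\begin{thm}\label{shep}
Let $G$ be a torsion-free quasiconvex subgroup of $\Lambda$, and let $P_1,\dots,P_l$ be quasiconvex in $G$. There are a finite index normal subgroup $\dot G$ and homomorphisms $\rho_i:\dot G\to P_i$ such that $\rho_i$ is the identity on $P_i\cap\dot G$. If $P_i$ meets every conjugate of $P_j$ trivially, then $\rho_i$ kills $gP_jg^{-1}\cap\dot G$ for all $g\in G$.
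\end{thm}

The second result is Kielak's \cite[Theorem 5.2]{Ki}, of which we state only a part. Here $\mathcal D(\Pi)$ is the Linnell skew field, and $\widehat{\Q H}^{\psi}$ is the Novikov ring.

\begin{thm}\label{kielak}
Let $\Pi$ be a finitely generated RFRS group and $C_*$ a chain complex of free $\Q\Pi$-modules. Suppose that, for $i\le1$, the module $C_i$ is finitely generated and $H_i(\mathcal D(\Pi)\otimes C_*)=0$. Then there are a finite index subgroup $H<\Pi$ and a nonempty open set $U=-U\subset H^1(H;\R)$ such that
$$H_i(\widehat{\Q H}^{\psi}\otimes_{\Q H}C_*)=0\qquad\text{for all }\psi\in U,\ i\le1.$$
\end{thm}

Call a homomorphism from a finitely generated group $A$ to $\Q$ \emph{fibered} if it is nonzero and has finitely generated kernel. The fibered classes form an open subset of $H^1(A;\Q)$ \cite{BNS}. By Sikorav's theorem (see \cite[Section 3]{Ki}), $\psi$ is fibered if $H_i(A;\widehat{\Q A}^{\pm\psi})=0$ for $i\le1$. The vanishing of $H_0$ alone implies $\psi\ne0$.

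\begin{lem}\label{tools}
\begin{itemize}
\item[(1)] Let $G$ be as in Theorem \ref{shep}. Let $\mathcal A$ and $\mathcal B$ be families of quasiconvex subgroups, each a finite union of conjugacy classes, with $A\cap B=1$ for all $A\in\mathcal A$ and $B\in\mathcal B$. Then some finite index normal subgroup $G'$ has an epimorphism $\rho$ onto an RFRS group which is injective on each $A\cap G'$ and trivial on each $B\cap G'$.
\item[(2)] Let a finitely generated group $G$ act on a connected graph with finite quotient. If $\chi:G\to\Q$ is fibered on each vertex stabilizer and nonzero on each edge stabilizer, then $\chi$ is fibered.
\end{itemize}
\end{lem}

\begin{proof}
(1) Apply Theorem \ref{shep} to representatives of the conjugacy classes. Take the product of the maps $x\mapsto\rho_i(g^{-1}xg)$, where $P_i\in\mathcal A$ and $g$ runs over coset representatives of $\dot G$. The image is virtually RFRS. Now shrink $\dot G$.

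(2) The image under $\chi$ of each stabilizer has finite index in $\chi(G)\cong\Z$. So $\ker\chi$ acts on the graph with finite quotient and finitely generated vertex stabilizers. Hence it is finitely generated.
\end{proof}

A \emph{boundary subgroup} of $G=\pi_1(N)$, or of a finite index subgroup, is the stabilizer of a component of $\partial\bar D$.

\begin{pro}\label{relative}
Let $G$ be as in Proposition \ref{net}. Some finite index subgroup $G_1<G$ has a fibered class $\chi_1$ which vanishes on every boundary subgroup.
\end{pro}

\begin{proof}
Stabilizers of disjoint hyperplanes meet trivially, since a nontrivial common element would have its axis in both. Apply Lemma \ref{tools}(1) to the vertex stabilizers of $X$ and the boundary subgroups. We obtain $\rho:G'\to\Pi$.

Let $A_1,\dots,A_p$ and $E_1,\dots,E_{p'}$ be the stabilizers in $G'$ of representatives of the $G'$-orbits of vertices and of oriented edges. We regard them as subgroups of $\Pi$ through $\rho$. For each of these groups, take a free resolution of $\Q$ of finite type and induce it to $\Pi$. Let $C_*$ be the direct sum of these complexes, with those coming from the $E_j$ shifted up by one degree.

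The $A_j$ are groups of closed hyperbolic manifolds of dimension $n-1\ge3$, so $b_0^{(2)}(A_j)=b_1^{(2)}(A_j)=0$. This is where we need $n\ge4$. The $E_j$ are infinite, so $b_0^{(2)}(E_j)=0$. These numbers compute the dimensions of $H_i(\mathcal D(\Pi)\otimes C_*)$ for $i\le1$, so Theorem \ref{kielak} applies. Choose a rational class $\psi\in U$.

Over $\Q H$, the complex $C_*$ splits according to double cosets. The summands are induced from the groups $L=gA_jg^{-1}\cap H$ and $L=gE_jg^{-1}\cap H$. As a right $L$-module, $\widehat{\Q L}^{\psi}$ is a direct summand of $\widehat{\Q H}^{\psi}$, and the same holds for $-\psi$. Hence $\psi$ is fibered on each $gA_jg^{-1}\cap H$ and nonzero on each $gE_jg^{-1}\cap H$.

Put $G_1=\rho^{-1}(H)$ and $\chi_1=\psi\circ\rho$. By Lemma \ref{tools}(2), applied to $X$, the class $\chi_1$ is fibered. It vanishes on the boundary subgroups because $\rho$ does.
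\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
We first perturb $\chi_1$. Choose a boundary subgroup of $G_1$, and in it a quasiconvex free subgroup $F$ of rank two. Theorem \ref{shep} gives a finite index subgroup $G_2<G_1$ and a map $\pi:G_2\to F$ which is the identity on $F\cap G_2$. Let $B_2$ be the intersection of the chosen boundary subgroup with $G_2$. Then $\pi(B_2)$ has finite index in $F$. Let $\eta$ be the composition of $\pi$ with a nonzero homomorphism $F\to\Z$.

Apply Lemma \ref{tools}(1) in $G_2$, with $\mathcal B$ the conjugacy class of $B_2$ and $\mathcal A$ the family of all other boundary subgroups. Let $\Pi$ be the resulting RFRS group, with chain $(\Pi_i)$. An element of $\Pi_j\setminus\Pi_{j+1}$ has nonzero class in $H_1(\Pi_j;\Q)$. So its nontrivial powers lying in $\Pi_i$, for $i\ge j$, have nonzero classes in $H_1(\Pi_i;\Q)$. Take $i$ large and pull back a generic rational class on $\Pi_i$. This gives a finite index subgroup $G_3<G_2$ and a class $\zeta$ on $G_3$ which vanishes on the members of $\mathcal B$ and on no member of $\mathcal A$.

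For generic $\lambda\in\Q$, the class $\eta+\lambda\zeta$ is nonzero on every boundary subgroup of $G_3$. For small rational $\epsilon>0$, the class
$$\chi_3=\chi_1+\epsilon(\eta+\lambda\zeta)$$
is fibered on $G_3$ and nonzero on every boundary subgroup. On $B=B_2\cap G_3$ it factors through the nonabelian free group $\pi(B)$. Rescale it to have image $\Z$.

Let $M$ be the double of $\bar D/G_3$, with base point on the boundary component corresponding to $B$. Let $\phi$ be induced by the reflection of $M$. Let $\chi$ be the composition of the folding map $\pi_1(M)\to G_3$ with $\chi_3$. Then $\chi\circ\phi=\chi$. By Lemma \ref{tools}(2), applied to the Bass--Serre tree of the double, $K=\ker\chi$ is finitely generated.

The automorphism $\phi$ is conjugation by the reflection in a hyperplane of $\HH^n$. Its fixed subgroup is the stabilizer of that hyperplane, which is $B$. Thus $\Fix(\phi|_K)=B\cap K$ maps onto the kernel of a nonzero homomorphism $\pi(B)\to\Z$. That kernel is not finitely generated, which proves (1).

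Finally, $\chi^{-1}(j\Z)$ is generated by $K$ and one more element. If $\chi(B)=b\Z$ with $b>0$, then $B\cap\chi^{-1}(j\Z)$ maps onto a subgroup of index at least $j/b$ in $\pi(B)$. That subgroup is free of rank greater than $j/b$, which proves (2).
\end{proof}

\section{Proof of Theorem \ref{upper}}

We use two known theorems. The first is due to Collins and Turner \cite{CT}.

\begin{thm}\label{CT}
Let $G$ be a free product of $k$ freely indecomposable groups and $\phi\in\operatorname{Aut}(G)$. Write the Kurosh decomposition as
$$\Fix(\phi)=F*H_1*\dots*H_l,$$
where $F$ is free and the $H_j$ represent the $\Fix(\phi)$-conjugacy classes of nontrivial intersections with conjugates of the factors that are not infinite cyclic. Then $\rk(F)+l\le k$.
\end{thm}

The second combines Weidmann's accessibility bound \cite{W1} with his rank formula \cite{W2}.

\begin{thm}\label{weid}
For each $k$ there is a constant $C_k$ with the following property. In a minimal $k$-acylindrical splitting of a freely indecomposable group of rank $r$ with edge groups $\Z^2$, the number of edges and the sum of the ranks of the vertex groups are at most $C_kr$.
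\end{thm}

We begin with base orbifolds. Write $\iota_u$ for conjugation by $u$. Part (2) of the next lemma is a form of the index inequality familiar for free groups \cite{BH,GJLL}. The closed case of (1) adapts a classical fact about surfaces \cite{JS}.

\begin{lem}\label{orb}
Let $O$ be the group of a compact hyperbolic 2-orbifold without reflector lines.
\begin{itemize}
\item[(1)] $\rk\Fix(\psi)\le2\rk(O)$ for every $\psi\in\operatorname{Aut}(O)$.
\item[(2)] Suppose the orbifold has boundary. If $\psi_1,\dots,\psi_m$ lie in one outer class, and no two are conjugate by an inner automorphism, then $\sum_i(\rk\Fix(\psi_i)-1)\le\rk(O)$.
\end{itemize}
\end{lem}

\begin{proof}
If there is boundary, $O$ is a free product of cyclic groups. For any such group Theorem \ref{CT} gives $\rk\Fix(\psi)\le\rk(O)$.

For (2), write $\psi_i=\iota_{u_i}\psi$. Extend $\psi$ to an automorphism $\theta$ of $O*F(y_1,\dots,y_m)$ by $y_i\mapsto y_iu_i$. Then
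$$\Fix(\theta)\cap y_iOy_i^{-1}=y_i\Fix(\psi_i)y_i^{-1}.$$
If $\theta$ fixed $y_jgy_i^{-1}$ with $g\in O$ and $i\ne j$, we would have $\psi_j=\iota_g\psi_i\iota_g^{-1}$. So these intersections are distinct factors in a Kurosh decomposition of $\Fix(\theta)$. By Grushko's theorem, $\sum_i\rk\Fix(\psi_i)\le\rk\Fix(\theta)\le\rk(O)+m$.

It remains to prove (1) for a closed orbifold. The group $H=\Fix(\psi)$ is finitely generated \cite{Ne}, and we may assume that it is nonelementary. The homeomorphism $f$ of $\partial\HH^2$ induced by $\psi$ fixes the limit set $L$ of $H$ pointwise, so it preserves orientation. If $L$ is the whole circle then $\psi$ is the identity, so assume it is not. Let $Y$ be the interior of the convex hull of $L$.

Suppose $gY$ meets $Y$ for some $g\in O$. Since $Y$ is not contained in an ideal triangle, some geodesic with endpoints in $gL$ meets $Y$. Hence there are infinitely many axes $\ell$ of elements of $H$ such that $g\ell$ meets $Y$.

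For such an $\ell$, the geodesic $g\ell$ separates two points of $L$ from two other points of $L$. So do all the geodesics $\psi^j(g)\ell$, since their endpoints are obtained by applying $f^j$. They therefore all meet one compact set, and so there are only finitely many of them. Thus the endpoints of $g\ell$ are periodic under $f$. As $f$ preserves orientation and has fixed points, they are fixed. This says that $g^{-1}\psi(g)$ fixes the endpoints of $\ell$. Since this holds for infinitely many $\ell$, we get $g\in H$.

So $Y/H$ embeds in $\HH^2/O$. Comparing areas gives
$$-\chi(H)\le-\chi(O)=b_1^{(2)}(O)\le\rk(O)-1.$$
Since $H$ is a free product of cyclic groups, $-\chi(H)\ge\rk(H)/2-1$. This proves (1).
\end{proof}

From now on we treat automorphisms as elements of a semidirect product with $\Z$, so that fixed subgroups become centralizers $C_P(x)$.

\begin{lem}\label{pieces}
Let $P$ be the group of a piece, and let $x$ generate the second factor of a semidirect product $P\rtimes\Z$.
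\begin{itemize}
\item[(1)] If the piece is hyperbolic and $x_1,\dots,x_m\in Px$ are pairwise nonconjugate under $P$, then $\sum_i\rk C_P(x_i)\le2\rk(P)+2m$.
\item[(2)] If it is a Seifert piece and $x$ shears $P$, then $C_P(x)$ is not finitely generated. If $x$ does not shear $P$, then $\rk C_P(x)\le4\rk(P)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By Mostow--Prasad rigidity, the elements of $Px$ act on $\HH^3$ as the distinct lifts of one isometry $f$ of the piece $W$. By the classification in \cite[Theorem 1.6]{LW}, $C_P(x_i)$ has rank at most two unless $x_i$ acts as the identity or as a reflection in a plane.

The identity occurs at most once, and only if $f$ is trivial. If reflections occur, $f$ is an involution. Nonconjugate reflections then correspond to distinct surface components $S$ of its fixed set, and their centralizers are the groups $\pi_1(S)$, of rank $b_1(S;\Z/2)$. By Smith's inequality, the total mod 2 Betti number of the fixed set is at most that of $W$, which is at most $2+2\rk(P)$. The bound follows.

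(2) Let $\bar H$ be the subgroup of $O=P/\langle t\rangle$ fixed by $x$, and let $E$ be its preimage in $P$. By Lemma \ref{orb}, $\rk(\bar H)\le2\rk(P)$. The group $C_P(x)$ is the zero set of the crossed homomorphism
$$\beta:E\to\langle t\rangle\cong\Z,\qquad \beta(g)=g^{-1}xgx^{-1}.$$

If $x$ inverts $t$, then $\beta(gt^j)=\beta(g)-2j$. So $C_P(x)$ maps isomorphically onto the kernel of $\beta\bmod2$ in $\bar H$, which has index at most two.

If $x$ fixes $t$, then $\beta$ defines an isometric action of $\bar H$ on $\Z$. The orbit of $0$ is $\beta(E)$, and its stabilizer is $C_P(x)/\langle t\rangle$. If the orbit is finite, it has at most two points, and the bound follows. If the orbit is infinite, the stabilizer contains, with index at most two, a normal subgroup of $\bar H$ with infinite virtually cyclic quotient. For nonelementary $\bar H$ this subgroup is not finitely generated. For elementary $\bar H$ we have $\rk C_P(x)\le3$.
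\end{proof}

Let $A$ be the group of a prime 3-manifold, of rank $r$, and suppose $A$ is not virtually solvable. Cut the manifold along tori and one-sided Klein bottles into hyperbolic and Seifert pieces, and let $T$ be the dual tree. The Klein bottles give edges that are inverted by $A$.

The stabilizer $Z_e$ of an oriented edge $e$ is $\Z^2$. If both ends of $e$ are Seifert vertices, their fibers generate different maximal cyclic subgroups of $Z_e$. Two edges at a vertex have stabilizers meeting in the fiber subgroup if the vertex is Seifert, and meeting trivially otherwise. Hence no nontrivial element fixes a path of three edges. After subdividing the inverted edges, Theorem \ref{weid} gives
\begin{equation}\label{linear}
\#\{\text{edges of }T/A\}+\sum_{v\in T/A}\rk(A_v)\le Cr.
\end{equation}

By Johannson's theorem \cite{Jo}, every automorphism of $A$ preserves this decomposition. So any semidirect product $A\rtimes\langle\alpha\rangle$ acts on $T$. Fix one. For $x\in A\alpha$, call an edge \emph{inner for $x$} if $x$ fixes both of its endpoints and also fixes another edge at each of them.

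\begin{lem}\label{count}
Let $\nu$ be the number of $A$-orbits of pairs $(x,e)$, where $x\in A\alpha$ and $e$ is an oriented edge that is inner for $x$. Then $\nu\le Cr^2$. If the manifold is closed or has no Seifert piece, then $\nu\le Cr$.
\end{lem}

\begin{proof}
Choose one oriented edge $e$ in each $A$-orbit. The elements of $A\alpha$ fixing $e$, if there are any, form a coset $Z_ex_0$. Let $B\in GL_2(\Z)$ be the action of $x_0$ on $Z_e$. The $Z_e$-conjugacy classes in the coset correspond to $Z_e/(1-B)Z_e$. We count the classes for which $e$ is inner.

\medskip
Case (1): an endpoint $v$ of $e$ is hyperbolic. Suppose $x=zx_0$ fixes another edge at $v$. Then $x$ acts on $\HH^3$ fixing two parabolic points of $A_v$. Some power of this isometry lies in $A_v$ and is therefore trivial. So $x$ fixes the geodesic between the two points pointwise.

On a horosphere at the cusp of $e$, the element $x$ acts by $y\mapsto By+b+z$, where $b$ is independent of $z$. We have just seen that this map has a fixed point, so $b+z\in(1-B)\R^2$. Hence the relevant classes lie in one coset of the torsion subgroup of $Z_e/(1-B)Z_e$. Since $B$ has finite order, there are at most four of them.

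\medskip
Case (2): both endpoints are Seifert. Let $v$ be the initial vertex, with fiber $t$, and put $O=A_v/\langle t\rangle$. The group $Z_e/\langle t\rangle=\langle c\rangle$ is a boundary subgroup of $O$. Suppose that the automorphism $\psi$ of $O$ induced by $x_0$ fixes $c$. Let $J(e)$ be the set of integers $j$ such that $\iota_{c^j}\psi$ preserves the boundary subgroup of another edge at $v$. Put $j(e)=\max(1,|J(e)|)$. If $\psi$ inverts $c$, put $j(e)=1$.

The matrix $B$ preserves both fiber directions, so there are three possibilities.
\begin{itemize}
\item If $B=-1$, there are only four classes.
\item If $B=1$, then $z$ is determined by its images modulo the two fibers. So at most $j(e)j(\bar e)$ classes are inner, where $\bar e$ is the reversed edge.
\item Otherwise $B$ inverts exactly one fiber, say $t$, and then it fixes $c$. Since $(1-B)t=2t$, at most $2j(e)$ classes are inner.
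\end{itemize}
In each case the number is at most $4j(e)j(\bar e)$. It remains to bound $j(e)$.

(i) Suppose the piece at $v$ does not meet the boundary of the manifold. Then $x_0$ preserves its whole peripheral structure. By Waldhausen's theorem, $\psi$ is induced by a homeomorphism of the base orbifold. In the universal cover of that orbifold, order the boundary lines other than the axis of $c$ by their position along this axis. Both $c$ and $\psi$ preserve this order, they commute, and every $\langle c\rangle$-orbit is unbounded in both directions.

If $c^j\psi$ fixes a line, it fixes all $\langle c\rangle$-translates of that line, so all its orbits are bounded. For $j'\ne j$, a line fixed by $c^{j'}\psi$ would have an unbounded orbit under $c^j\psi$. Hence $|J(e)|\le1$.

(ii) Suppose the piece at $v$ meets the boundary of the manifold. Then $O$ is a free product of cyclic groups, and the subgroups $\langle c\rangle$, one for each orbit of edges at $v$, are among the factors.

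To $e$ and $j\in J(e)$ assign the pair $(y,\langle c\rangle)$, where
$$y=(\iota_{c^j}\psi)^2=\iota_{c^{2j}}\psi^2.$$
All these automorphisms $y$ lie in one outer class. Each fixes $c$ and a second boundary subgroup pointwise, so $\rk\Fix(y)\ge2$. Different $(e,j)$ give pairs that are not conjugate under $O$, because $\langle c\rangle$ is its own normalizer and $\iota_c$ commutes with $y$.

For a given $y$, the Kurosh theorem shows that $\Fix(y)$ contains at most $\rk\Fix(y)$ of its own conjugacy classes of conjugates of the factors $\langle c\rangle$. Summing over the classes of $y$ and using Lemma \ref{orb}(2), we get
$$\sum_{e\text{ at }v}|J(e)|\le\sum_y\rk\Fix(y)\le2\sum_y(\rk\Fix(y)-1)\le2\rk(O).$$

\medskip
If the manifold is closed or has no Seifert piece, then (ii) never occurs. Each orbit of edges contributes at most four classes, and \eqref{linear} gives $\nu\le Cr$. In general \eqref{linear} gives $\sum_ej(e)\le Cr$, so that
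$$\nu\le Cr+4\Big(\sum_ej(e)\Big)^2\le Cr^2.\qedhere$$
\end{proof}

\begin{pro}\label{prime}
Let $x_1,\dots,x_m\in A\alpha$ be pairwise nonconjugate under $A$, and suppose that none of them shears a Seifert subgroup. Then
$$\sum_i\rk C_A(x_i)\le Cr(\nu+m).$$
If there is no Seifert piece, the sum is at most $C(r+m)$.
\end{pro}

\begin{proof}
Let $x=x_i$ and $H=C_A(x)$. If $x$ translates along an axis in $T$, then $H$ preserves that axis and acts faithfully on it, so $\rk(H)\le2$. If $H$ stabilizes an edge, then again $\rk(H)\le2$. This covers the cases where $x$ inverts an edge, or where its fixed subtree is a single edge.

In the remaining cases, remove the leaves from the fixed subtree of $x$. What is left is a nonempty $H$-invariant tree $T_x$, possibly a single vertex, whose edges are the inner edges for $x$. By Bass--Serre theory,
$$\rk(H)\le\sum_{v\in T_x/H}\rk C_{A_v}(x)+\#\{\text{edges of }T_x/H\}.$$

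Since the $x_i$ are pairwise nonconjugate, the edges of all the quotient graphs give distinct $A$-orbits of pairs $(x,e)$. The same holds for the vertices. So these graphs have in total at most $\nu$ edges and $\nu+m$ vertices. By Lemma \ref{pieces} and \eqref{linear}, each vertex contributes at most $Cr$. This proves the first bound.

If all pieces are hyperbolic, group the vertices according to their piece and apply Lemma \ref{pieces}(1) to each group. The total is at most $2\sum_{v\in T/A}\rk(A_v)+C(\nu+m)$. By \eqref{linear} and Lemma \ref{count}, this is at most $C(r+m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
The prime decomposition gives $G=\pi_1(M)=A_1*\dots*A_k$ with freely indecomposable factors. Their ranks $r_i$ add up to $r$. Decompose $\Fix(\phi)$ as in Theorem \ref{CT}.

Suppose $\phi$ shears a Seifert subgroup $P$, and let $A$ be the conjugate of a factor containing $P$. The group $\Fix(\phi)\cap A$ is a free factor of $\Fix(\phi)$. It acts on the tree of $A$ with finitely generated edge stabilizers. By Lemma \ref{pieces}(2), one of its vertex stabilizers is not finitely generated. Hence neither $\Fix(\phi)\cap A$ nor $\Fix(\phi)$ is finitely generated.

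Now suppose that $\phi$ shears no Seifert subgroup. Fix $i$, and let
$$\Fix(\phi)\cap g_jA_ig_j^{-1},\qquad 1\le j\le m_i,$$
be the Kurosh factors belonging to $A_i$. Each $g_jA_ig_j^{-1}$ meets its image under $\phi$ nontrivially, so it is $\phi$-invariant. The elements $x_j=g_j^{-1}\phi g_j$ of $G\rtimes\langle\phi\rangle$ therefore normalize $A_i$. They lie in one coset of $A_i$, since $A_i$ is its own normalizer in $G$. They are pairwise nonconjugate under $A_i$: if $x_j=ax_{j'}a^{-1}$, then $g_jag_{j'}^{-1}$ lies in $\Fix(\phi)$ and conjugates one Kurosh factor to the other.

The Kurosh factors are isomorphic to the groups $C_{A_i}(x_j)$. If $A_i$ is virtually solvable, each has rank at most $C$. Otherwise Proposition \ref{prime} and Lemma \ref{count} bound the sum of their ranks by $C(r_i+m_i)$ when $d=1$, and by $C(r_i^d+m_ir_i)$ when $d=2$ or $3$. Theorem \ref{CT} gives $\rk(F)+\sum_im_i\le r$. Adding over $i$, we obtain $\rk\Fix(\phi)\le Cr^d$.
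\end{proof}

\section{Proof of Theorem \ref{lower}}

In both examples $M$ is irreducible, no edge of $T$ is inverted, and $\phi$ fixes a vertex of $T$. Put $H=\Fix(\phi)$. A fixed vertex with nonabelian stabilizer in $H$ is not a leaf of the fixed subtree, so it belongs to $T_\phi$. The graph $T_\phi/H$ has at most $\nu$ edges, and its edge groups lie in $\Z^2$. The Mayer--Vietoris sequence gives
\begin{equation}\label{MV}
\rk(H)\ge b_1(H)\ge\sum_{v\in T_\phi/H}b_1(H_v)-2\nu.
\end{equation}

\medskip
(1) Let $\Sigma$ be the planar surface with $m$ boundary circles. Glue two copies of $\Sigma\times S^1$ along all $m$ tori, exchanging the base and fiber directions, to obtain a closed orientable manifold $M$. Its group is that of a graph of groups with two vertex groups $P$ and $P'$, each of rank $m$, and edges $s_1,\dots,s_m$ from $P$ to $P'$. So it has rank at most $3m$. We take the base point at $P$.

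Let $t$ generate the center of $P'$. Define $\phi$ to be the identity on both vertex groups, and put
$$\phi(s_i)=s_it^i.$$
This is a product of Dehn twists along the tori. It acts as an inner automorphism on every Seifert subgroup that it preserves, so it shears none. By Theorem \ref{upper}, $H$ is finitely generated.

The group $H$ contains each $s_iP's_i^{-1}$. An element carrying the $i$th of the corresponding vertices to the $j$th has the form $s_jgs_i^{-1}$ with $g\in P'$. Its image under $\phi$ is $s_jgt^{j-i}s_i^{-1}$, so it is not fixed if $i\ne j$. Thus $T_\phi/H$ has at least $m$ vertices with $b_1(H_v)=m$. Lemma \ref{count} gives $\nu\le Cm$, and \eqref{MV} gives $\rk(H)\ge m^2-Cm$.

\medskip
(2) Take two copies of the product of a circle and the planar surface with $m+2$ boundary circles. Glue them along a single torus, exchanging the base and fiber directions. The group is $G=P*_{\langle c,t\rangle}P'$, where
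$$P=F(c,a_1,\dots,a_m)\times\langle t\rangle,\qquad P'=F(t,b_1,\dots,b_m)\times\langle c\rangle.$$
It has rank $2m+2$. Define $\phi$ by
$$\phi(c)=c,\qquad\phi(t)=t,\qquad\phi(a_l)=a_lc^lt^{-lm},\qquad\phi(b_l)=b_lt^l.$$

We first check that $\phi$ shears nothing. It suffices to consider the elements of $P\phi$ acting on $P$, and those of $P'\phi$ acting on $P'$. The latter preserve the free factor $F(t,b_1,\dots,b_m)$ of the direct product and fix $c$, so they do not shear.

Let $x\in P\phi$, and suppose the image of $g\in P$ in $P/\langle t\rangle$ is fixed by $x$. Let $e_l$ be the exponent sum of $a_l$ in $g$. Comparing exponent sums of $c$ gives $\sum_lle_l=0$. The exponent sum of $t$ changes by $-m\sum_lle_l=0$, so $x$ fixes $g$. Hence there is no shearing, and $H$ is finitely generated.

Put $a_0=b_0=1$. In $G\rtimes\langle\phi\rangle$ we have, for $0\le l,i\le m$,
$$a_l^{-1}(t^{lm+i}\phi)a_l=c^lt^i\phi=b_i^{-1}(c^l\phi)b_i.$$
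So $t^{lm+i}\phi$ is conjugate to $c^l\phi$. Since $lm+m=(l+1)m+0$, it follows by induction on $l$ that all the elements $t^j\phi$ with $0\le j\le m^2+m$ are conjugate to $\phi$ under $G$.

No two of them are conjugate under $P$. Indeed, a conjugating element would be fixed by $\phi$ modulo $\langle t\rangle$, hence fixed by $\phi$ by the computation above. So these elements give more than $m^2$ distinct $H$-orbits of fixed vertices. The stabilizer of each is isomorphic to
$$C_P(t^j\phi)=\Fix(\psi)\times\langle t\rangle,$$
where $\psi$ is the automorphism $c\mapsto c$, $a_l\mapsto a_lc^l$ of $F(c,a_1,\dots,a_m)$.

The group $\Fix(\psi)$ contains the $m+1$ elements $a_lca_l^{-1}$. They are pairwise nonconjugate in $\Fix(\psi)$, because
$$\psi(a_lc^pa_i^{-1})=a_lc^{p+l-i}a_i^{-1}.$$
By the Kurosh theorem, $\Fix(\psi)$ is free of rank at least $m+1$. Lemma \ref{count} gives $\nu\le Cm^2$, and \eqref{MV} gives $\rk(H)\ge m^3-Cm^2$. This proves Theorem \ref{lower}.\qed

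\medskip
Theorem \ref{main} now follows. The upper bounds are Theorem \ref{upper}. The lower bound in (1) is given by the identity of the group of $\#^r(S^1\times S^2)$, and those in (2) and (3) by Theorem \ref{lower}. Part (4) is Theorem \ref{high}(2), since fixed subgroups in hyperbolic groups are finitely generated \cite{Ne}.

\end{document}
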